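\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Product formulas for dihedral groups]{Positive product formulas for Bessel functions of dihedral groups}
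\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"osler conjectured that the generalized Bessel function of a finite reflection group has a positive product formula whenever the multiplicities are nonnegative. We prove this for every dihedral group when the multiplicities are at least $3/2$. For the root systems $B_2$ and $G_2$ we prove it when they are at least $1/2$.

The representing measures come from a finite Markov chain on $3\times3$ correlation matrices. Its moments are identified by equations of Knizhnik--Zamolodchikov type.
\end{abstract}

\maketitle

\section{Introduction and main results}

The generalized Bessel function of a finite reflection group $W$ acting on $\RR^N$ was introduced in \cite{Opdam}, on the basis of the operators from \cite{Dunkl89}. It is the average
\[
B(x,\xi)=\frac1{|W|}\sum_{w\in W}\mathcal E_k(wx,\xi)
\]
of the Dunkl kernel $\mathcal E_k$, and it depends on a multiplicity function $k\ge0$. For certain special $W$ and $k$ it is a spherical function of a Cartan motion group, see \cite{deJeu06}. In that case $B(x,\cdot)B(y,\cdot)$ is a mixture of the functions $B(z,\cdot)$, and the mixing measure is the law of the radial part of a sum of two independent invariant random vectors. For other multiplicities there are no such vectors, but the conclusion still makes sense.

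\begin{definition}
The pair $(W,k)$ has a \textit{positive product formula} if for all $x,y\in\RR^N$ there is a $W$-invariant probability measure $\sigma_{x,y}$, supported in the ball $|z|\le|x|+|y|$, such that
\begin{equation}\label{PF}
B(x,\xi)B(y,\xi)=\int B(z,\xi)\,\sigma_{x,y}(dz),\qquad \xi\in\CC^N.
\end{equation}
\end{definition}

R\"osler \cite{Rosler03} conjectured that such a formula exists for all $k\ge0$; see also the closing remark of \cite{RV} and \cite[Problem 3.25(c)]{Anker}. In rank one it is the classical formula behind the convolution of \cite{Kingman}. A radial version for arbitrary $(W,k)$ is proved in \cite{Rosler03}. The case $k=1$ is settled for every $W$ in \cite{BBO}, by means of continuous crystals. For root systems of type $B$, the conjecture is proved in \cite{Rosler07} along half-lines on which one multiplicity equals $1/2$, $1$ or $2$. The trigonometric analogue for $A_2$ is studied in \cite{BZ}.

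This paper concerns the irreducible groups of rank two, that is, the dihedral groups. Explicit formulas for their Bessel functions can be found in \cite{CDL,DD}. Nevertheless, for a dihedral group with five or more mirrors we know of no earlier proof of \eqref{PF} on any interval of multiplicities. For $B_2$ we know of none on an open set of pairs of multiplicities.

We now fix the notation. Let $m\ge3$, write $x=re^{i\varphi}\in\RR^2$, and let $W=I_2(m)$ be generated by the reflections in the lines $\varphi=j\pi/m$. The lines with $j$ even have multiplicity $k_0$ and those with $j$ odd have multiplicity $k_1$. If $m$ is odd then $k_0=k_1$. Put
\begin{equation}\label{par}
(\ell,\kappa)=\begin{cases}(m,\;k_0)& m\text{ odd},\\ (m/2,\;k_0+k_1)& m\text{ even},\end{cases}
\qquad \gamma=\ell\kappa,\qquad p=2\kappa+2 .
\end{equation}
Thus $\gamma$ is the sum of the multiplicities of all the mirrors.

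\begin{theorem}\label{T:main}
Suppose that $k_0,k_1\ge1/2$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa\ge3/2$;
\item[(b)] $\kappa\ge1$ and $m\in\{3,4,6\}$;
\item[(c)] $\kappa=1$.
\end{enumerate}
Then $(I_2(m),k)$ has a positive product formula.
\end{theorem}

Theorem \ref{T:main} is proved in Section \ref{S:proof-main}. The case $m=3$ is included because the proof covers it, and we claim no novelty there.

\begin{corollary}
The root systems $B_2$ and $G_2$ have a positive product formula for all $k_0,k_1\ge1/2$. The group $I_2(m)$ has one for all $k_0,k_1\ge3/4$ if $m$ is even, and for all $k_0\ge3/2$ if $m$ is odd.
\end{corollary}

This is not the whole conjecture, even in rank two. The small multiplicities that are left out are listed in Section \ref{S:range}.

Theorem \ref{T:main} rests on a statement about Jacobi polynomials. Let $\beta$ be the probability measure on $[-1,1]$ with density proportional to $(1-\tau)^{k_0-1/2}(1+\tau)^{k_1-1/2}$, and let $P_j=P_j^{(k_0-1/2,\,k_1-1/2)}$ be its orthogonal polynomials. For $\theta\in\RR^3$ write $\theta_{ab}=\theta_a-\theta_b$ and $\partial_a=\partial/\partial\theta_a$.

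\begin{theorem}\label{T:angular}
Under the assumptions of Theorem \ref{T:main} there are probability measures $\pi_\theta$, $\theta\in\RR^3$, on $[-1,1]^3$ with the following properties. For integers $j_1,j_2,j_3\ge0$ put $n_a=mj_a$ and
\begin{equation}\label{Psi}
\Psi(\theta)=\int P_{j_1}(\tau_1)P_{j_2}(\tau_2)P_{j_3}(\tau_3)\,\pi_\theta(d\tau),
\qquad \chi=\int P_{j_1}P_{j_2}P_{j_3}\,d\beta .
\end{equation}
Then $\Psi$ is a trigonometric polynomial in $\theta_{12}$ and $\theta_{23}$, and
\begin{enumerate}
\item[(i)] $\Psi(0,0,\pi)=(-1)^{n_3}\chi$, and $\Psi\equiv0$ if $n_1+n_2+n_3$ is odd;
\item[(ii)] $A_{ac}\Psi=A_{bc}\Psi$ whenever $\{a,b,c\}=\{1,2,3\}$, where
\[
A_{ac}=\sin^2\theta_{ac}\,\bigl(\partial_a^2+2\gamma\cot\theta_{ac}\,\partial_a+n_a(n_a+2\gamma)\bigr).
\]
\end{enumerate}
\end{theorem}

Theorem \ref{T:angular} is proved in Section \ref{S:proof-angular}. In the application, $\theta_1,\theta_2,\theta_3$ are the directions of the sides of a triangle with side lengths $|x|,|y|,|z|$, and $\pi_\theta$ is the joint law of the three values of $\cos m\varphi$.

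In Section \ref{S:chain} we construct the measures $\pi_\theta$. Section \ref{S:triangles} uses only the statement of Theorem \ref{T:angular} and deduces the product formula from it. Section \ref{S:comments} contains an example and comments on the hypotheses.

\section{Correlation matrices and complex structures}\label{S:chain}

We define $\pi_\theta$ through its moments, which are rational functions of the multiplicities. Positivity is checked directly. The identities in Theorem \ref{T:angular} are checked for integer multiplicities, where there is a geometric model, and then hold in general by rationality. Continuation from integer dimensions is also the strategy of \cite{Rosler07}. Throughout this section $k_0,k_1\ge1/2$ and $\kappa\ge1$.

\subsection{Spherical averages in real dimension}

Let $\nu>0$, and let $Z$ be a centered Gaussian vector in $\RR^3$ with covariance $\Sigma$. Define a linear functional $\EE_{\nu,\Sigma}$ on polynomials on $\RR^3$ as follows. It vanishes on homogeneous polynomials of odd degree, and
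\[
\EE_{\nu,\Sigma}f=\frac{\EE f(Z)}{\nu(\nu+2)\cdots(\nu+2d-2)}
\qquad\text{if $f$ is homogeneous of degree }2d.
\]
This is a polynomial in $\Sigma$ and a rational function of $\nu$.

\begin{lemma}\label{L:sphere}
Let $\Sigma=AA^T$, where $A$ is a real $3\times q$ matrix, and let $\nu\ge q$. Then $\EE_{\nu,\Sigma}f=\EE f(A\zeta)$. Here $\zeta\in\RR^q$ has density proportional to $(1-|\zeta|^2)^{(\nu-q)/2-1}$ on the unit ball if $\nu>q$, and is uniform on the unit sphere if $\nu=q$.
\end{lemma}

\begin{proof}
A standard Gaussian vector in $\RR^q$ has the law of $\rho\zeta$, where $\rho\ge0$ is independent of $\zeta$ and $\rho^2$ is chi-square with $\nu$ degrees of freedom.
\end{proof}

For $\nu_0,\nu_1>2$ and a positive definite real $3\times3$ matrix $g$, the \textit{matrix beta law} is the law on symmetric matrices $0<S<g$ with density proportional to
\begin{equation}\label{beta}
(\det S)^{(\nu_0-4)/2}\,\det(g-S)^{(\nu_1-4)/2}.
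\end{equation}
We need two standard facts about it. First, the polynomials in $S$ decompose into subspaces indexed by the partitions $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, and on the subspace with index $\lambda$
\begin{equation}\label{beta-mom}
\EE f(S)=\frac{[\nu_0/2]_\lambda}{[(\nu_0+\nu_1)/2]_\lambda}\,f(g),
\qquad [a]_\lambda=(a)_{\lambda_1}(a-\tfrac12)_{\lambda_2}(a-1)_{\lambda_3},
\end{equation}
see \cite[Chapters VII and XI]{FK}. Here $(a)_n$ is the rising factorial. Second, let $\nu_0,\nu_1$ be integers, let $h_1,h_2,h_3\in\RR^{\nu_0+\nu_1}$ have Gram matrix $g$, and let $\Pi$ be a uniformly distributed orthogonal projection of rank $\nu_0$. Then the Gram matrix of $\Pi h_1,\Pi h_2,\Pi h_3$ has the law \eqref{beta}, see \cite[Section 3.3]{Muirhead}.

To a polynomial $f$ on $\RR^3$ we attach a polynomial $f^\flat$ in the entries of $g$:
\begin{equation}\label{flat}
f^\flat(g)=\begin{cases}\EE_{p,g}f & m\text{ odd},\\[2pt]
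\EE f(1-2S_{11},\,1-2S_{22},\,1-2S_{33}) & m\text{ even}.\end{cases}
\end{equation}
In the second line $\nu_i=2k_i+1$, so that $\nu_0+\nu_1=p$. The expectation there is defined by \eqref{beta-mom}, which also makes sense when some $\nu_i=2$. The coefficients of $f^\flat$ are rational functions of the multiplicities, and $1^\flat=1$.

\begin{lemma}\label{L:flat}
If $f\ge0$ on $[-1,1]^3$, then $f^\flat(g)\ge0$ for every real positive semidefinite $g$ with unit diagonal.
\end{lemma}

\begin{proof}
For odd $m$ apply Lemma \ref{L:sphere} with $A=g^{1/2}$. We have $p\ge4$, and the rows of $A$ are unit vectors, so $A\zeta\in[-1,1]^3$. For even $m$ the claim is clear when $\nu_0,\nu_1>2$ and $g$ is invertible, since then $0<S_{aa}<1$. The other cases follow by continuity.
\end{proof}

\subsection{Two families of operators}

Write a Hermitian $3\times3$ matrix as $G=g+i\omega$, with $g$ real symmetric and $\omega$ real antisymmetric, and put $v=(\omega_{23},\omega_{31},\omega_{12})^T$. Let $\cP$ be the space of real polynomials in $(g,v)$. Let $\cG$ be the compact set of positive semidefinite $G$ with unit diagonal, and let $\cG_0=\{G\in\cG:\det G=0\}$. The matrix with all entries equal to $1$ is denoted by $\one$.

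The first family of operators on $\cP$ is
\[
(E_\theta F)(G)=F\bigl((e^{i\theta_{ab}}G_{ab})_{a,b}\bigr),\qquad\theta\in\RR^3.
\]
The substitution on the right preserves $\cG$ and $\cG_0$.

The second family is built from the differential operator
\begin{equation}\label{L}
\cL=\sum_{i,j=1}^3\bigl((\adj g)_{ij}-v_iv_j\bigr)\frac{\partial^2}{\partial v_i\partial v_j}-2\kappa\sum_{i=1}^3v_i\frac{\partial}{\partial v_i},
\end{equation}
where $\adj g$ is the adjugate matrix. If $F$ is homogeneous of degree $s$ in $v$, then $\cL F$ equals $-s(s+2\kappa-1)F$ plus terms of degree $s-2$ in $v$. These eigenvalues are distinct, so
\[
\cP=\bigoplus_{s\ge0}\cP_s,\qquad \cP_s=\ker\bigl(\cL+s(s+2\kappa-1)\bigr).
\]
The sum $\cP_0\oplus\dots\oplus\cP_s$ consists of the polynomials of degree at most $s$ in $v$. The elements of $\cP_s$ have parity $(-1)^s$ in $v$, and the projections onto the $\cP_s$ are rational in $\kappa$. For $\eps>0$ let $K_\eps$ act on $\cP_s$ as multiplication by
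\begin{equation}\label{mu}
\mu_s(\eps)=\prod_{t=0}^{s-1}\frac{\eps-t}{2\kappa+\eps+t}.
\end{equation}

\begin{lemma}\label{L:K}
Let $\eps>0$ and $G\in\cG$. Suppose that $\kappa\ge3/2$ or that $G\in\cG_0$. Then $F\mapsto(K_\eps F)(G)$ is integration against a probability measure on $\{G'\in\cG:\operatorname{Re}G'=\operatorname{Re}G\}$. If $\kappa=1$ and $G\in\cG_0$, this measure is carried by $\cG_0$.
\end{lemma}

\begin{proof}
Matrices with invertible real part are dense in $\cG$. They are also dense in $\cG_0$, because three unit vectors in $\CC^2$ can be perturbed so as to be independent over $\RR$. By weak compactness we may therefore assume that $g$ is invertible.

Fix $g$ and put $u=(\adj g)^{-1/2}v$. We have $\det G=\det g-v^Tgv=(1-|u|^2)\det g$, so the eigenvalues of $g^{-1/2}Gg^{-1/2}$ are $1$ and $1\pm|u|$. Thus $G\in\cG$ means $|u|\le1$, and $G\in\cG_0$ means $|u|=1$. In the variable $u$,
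\[
\cL=\sum_{i,j}(\delta_{ij}-u_iu_j)\frac{\partial^2}{\partial u_i\partial u_j}-2\kappa\sum_iu_i\frac{\partial}{\partial u_i}.
\]
Let $\eta$ have density proportional to $(1+\eta)^\eps(1-\eta^2)^{\kappa-1}$ on $[-1,1]$. We claim that
\begin{equation}\label{K-int}
(K_\eps F)(u)=\EE\,\EE_{2\kappa,\Sigma}\Bigl[z\mapsto F\bigl(\eta u+\sqrt{1-\eta^2}\,z\bigr)\Bigr],
\qquad \Sigma=I-uu^T,
\end{equation}
where the outer expectation is over $\eta$.

Both sides of \eqref{K-int} are rational in $\kappa$, so we may take $\kappa$ to be an integer greater than $1$. Regard $u$ as the first three coordinates of a point $n$ of the sphere $S^{2\kappa}$. Then $\cL$ is the spherical Laplacian, and $F\in\cP_s$ is a spherical harmonic of degree $s$. The right side of \eqref{K-int} is the mean of $F(\eta n+\sqrt{1-\eta^2}\,e)$, where $e$ is a uniform unit vector orthogonal to $n$. By the Funk--Hecke formula this mean is $F(n)\,\EE Q_s(\eta)/Q_s(1)$, where $Q_s=P_s^{(\kappa-1,\kappa-1)}$. Rodrigues' formula and $s$ integrations by parts give $\EE Q_s(\eta)/Q_s(1)=\mu_s(\eps)$. This proves \eqref{K-int}.

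Now apply Lemma \ref{L:sphere} with $\nu=2\kappa$. If $\kappa\ge3/2$, take $q=3$ and $A=\Sigma^{1/2}$. If $|u|=1$, take $q=2$ and let the columns of $A$ be an orthonormal basis of $u^\perp$. In both cases
\[
(K_\eps F)(u)=\EE F(u'),\qquad u'=\eta u+\sqrt{1-\eta^2}\,A\zeta .
\]
The matrix $[\,u\;\;A\,]$ has orthonormal rows, so $|u'|\le1$. If $\kappa=1$ and $|u|=1$, then $|\zeta|=1$ and hence $|u'|=1$.
\end{proof}

The operator that we shall use is the product
\begin{equation}\label{T}
T_\theta=E_\theta\,K_{1/\ell}\,E_\theta\,K_{2/\ell}\,E_\theta\cdots K_{(\ell-1)/\ell}\,E_\theta .
\end{equation}

\begin{proposition}\label{P:pos}
Under the assumptions of Theorem \ref{T:main}, for each $\theta$ there is a probability measure $\pi_\theta$ on $[-1,1]^3$ such that
\begin{equation}\label{pi}
\int f\,d\pi_\theta=(T_\theta f^\flat)(\one)\qquad\text{for all polynomials }f.
\end{equation}
\end{proposition}

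\begin{proof}
Read \eqref{T} from left to right as a Markov chain started at $\one$. We check that Lemma \ref{L:K} applies at each step.

In case (a) it applies at every point of $\cG$. In case (c) the chain never leaves $\cG_0$. In case (b) we have $\ell\le3$, so there are at most two factors $K_\eps$. The first acts at $(e^{i\theta_{ab}})\in\cG_0$, whose real part $(\cos\theta_{ab})$ is singular. A matrix in $\cG$ annihilates every real null vector of its real part. Hence the chain is still in $\cG_0$ when the second factor acts.

Consequently $(T_\theta F)(\one)\ge0$ whenever $F\ge0$ on $\cG$. By Lemma \ref{L:flat}, the right side of \eqref{pi} is nonnegative when $f\ge0$ on the cube, and it equals $1$ for $f=1$. The theorems of Weierstrass and Riesz provide $\pi_\theta$.
\end{proof}

\subsection{The model for integer multiplicities}\label{S:model}

In this subsection $k_0,k_1\ge2$ are integers, so $p$ is an even integer. Consider quadruples $(h_1,h_2,h_3,J)$, where the $h_a$ are unit vectors in $\RR^p$ and $J$ is an orthogonal matrix with $J^2=-I$. Give the four components their $O(p)$-invariant laws, independently. The matrix with entries
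\[
G_{ab}=h_a\cdot h_b+i\,h_a\cdot Jh_b
\]
turns each $F\in\cP$ into a function of $(h,J)$. Let $\cV$ and $\cV_s$ be the spaces of functions obtained from $\cP$ and $\cP_s$, with the $L^2$ inner product $\ip{\cdot}{\cdot}$. The stabilizer of $J$ is the unitary group $U(p/2)$. By the first fundamental theorem for that group, $\cV$ is the space of all $O(p)$-invariant functions of $(h,J)$ that are polynomial in $h$.

For $X\in\mathfrak{so}(p)$ let $X_a$ denote differentiation along the flow $h_a\mapsto e^{tX}h_a$. Choose the invariant inner product on $\mathfrak{so}(p)$ for which the matrices $e_ie_j^T-e_je_i^T$, $i<j$, are orthonormal. Summing over any orthonormal basis, put
\[
\Delta_a=\sum_XX_a^2,\qquad \Omega_{ab}=\sum_XX_aX_b,\qquad
M_{ab}=\Omega_{ab}+\tfrac12(\Delta_a+\Delta_b-\Delta_c),
\]
where $\{a,b,c\}=\{1,2,3\}$. These are symmetric operators on $\cV$, and $\Delta_a$ is the spherical Laplacian in $h_a$. Let $D_a=J_a$ be the generator of $h_a\mapsto e^{tJ}h_a$. The $D_a$ are commuting antisymmetric operators on $\cV$, and
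\[
E_\theta=\exp(\theta_1D_1+\theta_2D_2+\theta_3D_3),\qquad D_1+D_2+D_3=0 .
\]
Each $\Delta_a$ commutes with all of these operators, and $M_{ab}$ commutes with $D_c$.

\begin{lemma}\label{L:casimir}
On $\cV$ we have $\cL=M_{12}+M_{13}+M_{23}$. The spaces $\cV_s$ are mutually orthogonal, and they are preserved by $M_{ab}$ and $\Delta_a$. Moreover $M_{ab}=0$ on $\cV_0$.
\end{lemma}

\begin{proof}
The sum of the three operators $M_{ab}$ is $\frac12\sum_X(X_1+X_2+X_3)^2$. This is half of a Casimir operator, so it commutes with $M_{ab}$ and $\Delta_a$. On invariant functions it can be computed by rotating $J$ instead of $h$. We have $\sum_X[X,[X,J]]=-2(p-2)J=-4\kappa J$, which gives the first order part of \eqref{L}. The identity
\[
\sum_X(x\cdot Xy)(x'\cdot Xy')=(x\cdot x')(y\cdot y')-(x\cdot y')(y\cdot x')
\]
yields, for any indices $a,b,c,d$,
\[
\frac12\sum_X(h_a\cdot[X,J]h_b)(h_c\cdot[X,J]h_d)
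=g_{ac}g_{bd}-g_{ad}g_{bc}-\omega_{ac}\omega_{bd}+\omega_{ad}\omega_{bc}.
\]
In the coordinates $v$ this is the matrix $\adj g-vv^T$, which gives the second order part. In particular $\cL$ is symmetric, so its eigenspaces are orthogonal.

An element of $\cV_0$ is an invariant function of $h$ alone. It is annihilated by every $X_1+X_2+X_3$, and therefore $\Delta_a+\Delta_b+2\Omega_{ab}=\Delta_c$ on $\cV_0$.
\end{proof}

It follows that $K_\eps$ is a well defined symmetric operator on $\cV$ that commutes with $M_{ab}$ and $\Delta_a$. The operator $D_a$ raises the degree in $v$ by at most one and reverses the parity in $v$. Since it is antisymmetric, we can write $D_a=D_a^++D_a^-$ with $D_a^\pm\cV_s\subset\cV_{s\pm1}$. Put $R_a=\frac12[\cL,D_a]$. The eigenvalues of $\cL$ give
\begin{equation}\label{R}
R_a=-(s+\kappa)D_a^++(s-1+\kappa)D_a^-\qquad\text{on }\cV_s .
\end{equation}
For $\theta$ such that no $\sin\theta_{ab}$ with $a\neq b$ vanishes, put
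\[
H_a=\sum_{b\ne a}\cot\theta_{ab}\,M_{ab}.
\]
The next lemma says that each of the two families of operators reverses the sign of $R_a$.

\begin{lemma}\label{L:flip}
On $\cV$ we have
\begin{align}
E_\theta\,(H_a+R_a)&=(H_a-R_a)\,E_\theta,\label{flipE}\\
K_\eps\bigl(-R_a+(\kappa+\eps)D_a\bigr)&=\bigl(R_a+(\kappa+\eps)D_a\bigr)K_\eps.\label{flipK}
\end{align}
\end{lemma}

\begin{proof}
Fix $J$. There is an orthogonal decomposition $\mathfrak{so}(p)=\mathfrak k\oplus\mathfrak p$ into the matrices that commute and that anticommute with $J$. The map $X\mapsto JX$ is an orthogonal complex structure on $\mathfrak p$. Summing over an orthonormal basis of $\mathfrak p$, put
\[
C_{ab}=\sum X_aX_b,\qquad R_{ab}=\sum(JX)_aX_b\qquad(a\ne b).
\]
We have $E_\theta^{-1}X_aE_\theta=(e^{\theta_aJ}Xe^{-\theta_aJ})_a$. This equals $X_a$ for $X\in\mathfrak k$ and $(e^{2\theta_aJ}X)_a$ for $X\in\mathfrak p$. Hence $M_{ab}-C_{ab}$ commutes with $E_\theta$, and with $\alpha=\theta_{ab}$
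\[
E_\theta^{-1}C_{ab}E_\theta=\cos2\alpha\,C_{ab}+\sin2\alpha\,R_{ab},\qquad
E_\theta^{-1}R_{ab}E_\theta=\cos2\alpha\,R_{ab}-\sin2\alpha\,C_{ab}.
\]
Differentiating the first relation at $\theta=0$ gives $[M_{ab},D_a]=2R_{ab}$, so $R_a=\sum_{b\ne a}R_{ab}$ by Lemma \ref{L:casimir}. The two relations together give
\[
E_\theta^{-1}(\cot\alpha\,C_{ab}-R_{ab})E_\theta=\cot\alpha\,C_{ab}+R_{ab}.
\]
Summing over $b\neq a$ proves \eqref{flipE}.

By \eqref{R}, the components of \eqref{flipK} that map $\cV_s$ to $\cV_{s+1}$ and $\cV_{s+1}$ to $\cV_s$ both reduce to $(2\kappa+\eps+s)\mu_{s+1}(\eps)=(\eps-s)\mu_s(\eps)$. This holds by \eqref{mu}.
\end{proof}

\begin{proposition}\label{P:KZ}
Let $\Phi_0\in\cV_0$ be independent of $\theta$, and let $\Phi_i=K_{i/\ell}E_\theta\Phi_{i-1}$ for $1\le i\le\ell$. Then
\begin{equation}\label{KZ}
\frac1\ell\,\partial_a\Phi_i=\Bigl(H_a+R_a+\bigl(\kappa+\tfrac i\ell\bigr)D_a\Bigr)\Phi_i,\qquad 0\le i\le\ell,
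\end{equation}
and $\Phi_\ell\in\cV_0\oplus\cV_1$.
\end{proposition}

\begin{proof}
For $i=0$ both sides vanish, by Lemma \ref{L:casimir} and \eqref{R}. Assume \eqref{KZ} for $i-1$. Since $\partial_aE_\theta=D_aE_\theta$, identity \eqref{flipE} gives
\[
\frac1\ell\,\partial_a(E_\theta\Phi_{i-1})=\Bigl(H_a-R_a+\bigl(\kappa+\tfrac i\ell\bigr)D_a\Bigr)E_\theta\Phi_{i-1}.
\]
Apply $K_{i/\ell}$, which commutes with $H_a$, and use \eqref{flipK}. This gives \eqref{KZ} for $i$. The last assertion holds because $\mu_s(1)=0$ for $s\ge2$.
\end{proof}

The system \eqref{KZ} is of Knizhnik--Zamolodchikov type \cite{KZ}. The idea of shifting its parameter by a diagonal factor and a Weyl reflection is that of the dynamical difference equations of Tarasov and Varchenko \cite{TV}. Up to the antipodal map, $K_\eps$ is a Knapp--Stein intertwining operator on a sphere, and \eqref{flipK} is a spectrum generating relation in the sense of \cite{BOO}.

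\subsection{Proof of Theorem \ref{T:angular}}\label{S:proof-angular}

Let $\pi_\theta$ be given by Proposition \ref{P:pos}, and put $Y=(P_{j_1}\otimes P_{j_2}\otimes P_{j_3})^\flat$. Then
\[
\Psi(\theta)=(T_\theta Y)(\one).
\]
This is a trigonometric polynomial in $\theta_{12},\theta_{23}$, of degree bounded independently of the multiplicities. Its coefficients, and the number $\chi$, are rational functions of the multiplicities with no poles in the range considered.

If $n_1+n_2+n_3$ is odd, then $m$ is odd and $P_{j_1}\otimes P_{j_2}\otimes P_{j_3}$ is an odd polynomial, so $Y=0$. The remaining assertions are identities between rational functions. It therefore suffices to prove them in the setting of Section \ref{S:model}.

Put $d_a=n_a/\ell$. If $m$ is odd and $e$ is a unit vector, then $h\mapsto P_{j_a}(e\cdot h)$ is a spherical harmonic of degree $d_a=j_a$ on $S^{p-1}$. If $m$ is even and $\Pi$ is an orthogonal projection of rank $\nu_0$, then $h\mapsto P_{j_a}(1-2|\Pi h|^2)$ is a spherical harmonic of degree $d_a=2j_a$. By \eqref{flat}, $Y$ is the average over $e$, or over $\Pi$, of the product of these harmonics evaluated at $h_1,h_2,h_3$. Hence $Y\in\cV_0\cap\cU$, where
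\[
\cU=\{F\in\cV:\ \Delta_aF=-d_a(d_a+2\kappa)F\text{ for }a=1,2,3\}.
\]
The variables $e\cdot h$ and $1-2|\Pi h|^2$ have law $\beta$ in the respective cases, so $Y(\one)=\chi$. The space $\cU$ is preserved by $E_\theta$, $\cL$ and $K_\eps$.

(i) For $\theta=(0,0,\pi)$ the operator $E_\theta$ replaces $h_3$ by $-h_3$, so it multiplies $Y$ by $(-1)^{d_3}$. Every $K_\eps$ fixes $Y$. Thus $\Psi(0,0,\pi)=(-1)^{\ell d_3}Y(\one)=(-1)^{n_3}\chi$.

(ii) The space $\cV_0\cap\cU$ is finite dimensional. It therefore contains an element $\Phi_0$ such that $F(\one)=\ip F{\Phi_0}$ for all $F\in\cV_0\cap\cU$. The coefficients of $\cL$ vanish at $\one$, so $F(\one)=0$ for $F\in\cV_s$ with $s\ge1$. Hence $F(\one)=\ip F{\Phi_0}$ for all $F\in\cU$.

The substitution $v\mapsto-v$ fixes $Y$ and $\one$, commutes with $K_\eps$, and exchanges $E_\theta$ with $E_{-\theta}$. So $\Psi(\theta)=\Psi(-\theta)$. Let $\Phi_\ell$ be as in Proposition \ref{P:KZ}. Taking adjoints and using $K_1Y=Y$, we get
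\[
\Psi(\theta)=\ip{T_{-\theta}Y}{\Phi_0}=\ip Y{E_\theta K_{(\ell-1)/\ell}\cdots K_{1/\ell}E_\theta\Phi_0}=\ip Y{\Phi_\ell}.
\]
Write $\Phi_\ell=F_0+F_1$ with $F_s\in\cV_s$, so that $\Psi=\ip Y{F_0}$. By \eqref{R}, the components of \eqref{KZ} with $i=\ell$ in $\cV_0$ and $\cV_1$ are
\begin{equation}\label{two}
\partial_aF_0=\ell(2\kappa+1)D_a^-F_1,\qquad \partial_aF_1=\ell\,(H_aF_1+D_aF_0).
\end{equation}
In particular $\partial_a\Psi=\ell(2\kappa+1)\ip Y{D_aF_1}$. For $a\neq b$ define
\[
\psi_{ab}=\ell^2(2\kappa+1)\ip Y{D_aM_{ab}F_1}.
\]
The operator $M_{ab}$ is symmetric, commutes with $D_c$, and annihilates $Y$. Therefore $\ip Y{D_cM_{ab}F_1}=0$. Together with $D_1+D_2+D_3=0$ and $(M_{12}+M_{13}+M_{23})F_1=-2\kappa F_1$, this gives
\begin{equation}\label{first}
\psi_{ab}=-\psi_{ba},\qquad \psi_{ab}+\psi_{ac}=-2\gamma\,\partial_a\Psi .
\end{equation}

For fixed $h$, the vector $Jh_a$ is a uniform unit tangent vector to the sphere $S^{2\kappa+1}$ at $h_a$, and $t\mapsto e^{tJ}h_a$ is a geodesic. So the average of $D_a^2F_0$ over $J$ is $\Delta_aF_0/(2\kappa+1)$. Since $\ell^2d_a(d_a+2\kappa)=n_a(n_a+2\gamma)$, the second equation in \eqref{two} yields
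\begin{equation}\label{second}
\partial_a^2\Psi+n_a(n_a+2\gamma)\Psi=\cot\theta_{ab}\,\psi_{ab}+\cot\theta_{ac}\,\psi_{ac}.
\end{equation}
From \eqref{first} and \eqref{second},
\[
A_{ac}\Psi=\sin^2\theta_{ac}\,(\cot\theta_{ab}-\cot\theta_{ac})\,\psi_{ab}
=\sin\theta_{ac}\,\sin\theta_{bc}\,\frac{\psi_{ab}}{\sin\theta_{ab}}.
\]
The last expression is symmetric in $a$ and $b$. This proves (ii) on a dense set of $\theta$, and hence everywhere. \qed

\section{Triangles and the Dunkl transform}\label{S:triangles}

We recall the facts that we need from Dunkl theory, see \cite{Dunkl92,deJeu93,DX,Rosler99}. The function $B$ is entire, symmetric, and $W$-invariant in each argument. It satisfies $B(x,0)=1$ and $B(cx,\xi)=B(x,c\xi)$ for $c\in\CC$, and $|B(ix,\xi)|\le1$ for real $x,\xi$. The weight function of $I_2(m)$ is
\[
w_k(x)=r^{2\gamma}\,|\sin(m\varphi/2)|^{2k_0}\,|\cos(m\varphi/2)|^{2k_1}.
\]
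Under its angular part, $\tau=\cos m\varphi$ has law $\beta$. We regard $W$-invariant functions as functions of $(r,\tau)$.

Let $\mathcal S^W$ be the space of $W$-invariant Schwartz functions on $\RR^2$. The Dunkl transform
\[
\widehat f(\xi)=c_k^{-1}\int f(x)B(-ix,\xi)\,w_k(x)\,dx,\qquad c_k=\int e^{-|x|^2/2}w_k(x)\,dx,
\]
is a homeomorphism of $\mathcal S^W$, and its inverse has the kernel $B(ix,\xi)$. The invariant Dunkl-harmonic polynomials are spanned by the $r^{mj}P_j(\tau)$. With $n=mj$ and $t>0$, Hecke's identity states that
\begin{equation}\label{Hecke}
f=r^nP_j(\tau)e^{-tr^2}\quad\Longrightarrow\quad
\widehat f=(-i)^n(2t)^{-n-\gamma-1}\,r^nP_j(\tau)e^{-r^2/4t}.
\end{equation}

Consider triples $x_a=r_ae^{i\theta_a}\in\RR^2$ with $x_1+x_2+x_3=0$. They carry the measure
\[
d\lambda=|\det(x_1,x_2)|^{2\gamma}\,dx_1\,dx_2,
\]
which is invariant under permutations of the three indices. The moments of $\pi_\theta$ are continuous in $\theta$, so $\pi_\theta$ is weakly continuous. We can therefore define a continuous trilinear form on $\mathcal S^W$ by
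\begin{equation}\label{Lambda}
\Lambda(f_1,f_2,f_3)=\iint f_1(r_1,\tau_1)f_2(r_2,\tau_2)f_3(r_3,\tau_3)\,\pi_\theta(d\tau)\,d\lambda .
\end{equation}
We first evaluate it on the functions in \eqref{Hecke}. In the notation of Theorem \ref{T:angular}, put
\[
\phi_a=r_a^{n_a}e^{-t_ar_a^2},\qquad N(t)=\int\phi_1\phi_2\phi_3\,\Psi(\theta)\,d\lambda .
\]
Let $N_0(t)$ be this integral for $j_1=j_2=j_3=0$.

\begin{lemma}\label{L:Laplace}
Suppose that $n_1+n_2+n_3=2q$ is even, and let $\varsigma=t_1^{-1}+t_2^{-1}+t_3^{-1}$. For $t_1,t_2,t_3>0$, the function $N_0(t)$ is a positive constant multiple of $(t_1t_2t_3\varsigma)^{-\gamma-1}$, and
\begin{equation}\label{ratio}
\frac{N(t)}{N_0(t)}=(-1)^q(\gamma+1)_q\,\chi\;t_1^{-n_1}t_2^{-n_2}t_3^{-n_3}\,\varsigma^{-q}.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
L_a=\frac{\partial^2}{\partial r_a^2}+\frac{2\gamma+1}{r_a}\frac{\partial}{\partial r_a}-\frac{n_a(n_a+2\gamma)}{r_a^2}.
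\]
We first show that
\begin{equation}\label{sym}
\int(L_1\phi_1)\phi_2\phi_3\,\Psi\,d\lambda=\int\phi_1(L_2\phi_2)\phi_3\,\Psi\,d\lambda .
\end{equation}
Fix $x_3\ne0$ and regard everything as a function of $x_1$. Then $|\det(x_1,x_2)|=r_3\rho$, where $\rho=r_1|\sin\theta_{13}|=r_2|\sin\theta_{23}|$. Write $\dv_*Z=\rho^{-2\gamma}\dv(\rho^{2\gamma}Z)$. For $a=1,2$ the pair $(r_a,\theta_a)$ is a system of polar coordinates. Hence $\nabla\theta_a\cdot\nabla\phi_a=0$, and
\begin{align*}
\dv_*\nabla\phi_a&=L_a\phi_a+n_a(n_a+2\gamma)\,r_a^{-2}\phi_a,\\
\dv_*(\partial_a\Psi\,\nabla\theta_a)&=\rho^{-2}A_{a3}\Psi-n_a(n_a+2\gamma)\,r_a^{-2}\Psi+\partial_1\partial_2\Psi\;\nabla\theta_1\cdot\nabla\theta_2 .
\end{align*}
Consider the vector field
\[
Z=\Psi\,(\phi_2\nabla\phi_1-\phi_1\nabla\phi_2)+\phi_1\phi_2\,(\partial_1\Psi\,\nabla\theta_1-\partial_2\Psi\,\nabla\theta_2).
\]
In $\dv_*Z$ the terms containing $\nabla\theta_1\cdot\nabla\phi_2$ or $\nabla\theta_2\cdot\nabla\phi_1$ cancel. Since $A_{13}\Psi=A_{23}\Psi$, what remains is
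\[
\dv_*Z=\Psi\,(\phi_2L_1\phi_1-\phi_1L_2\phi_2).
\]
We have $\gamma\ge2$. So $\rho^{2\gamma}Z$ is $C^1$ away from the points $0$ and $-x_3$, tends to zero at these points, and decays rapidly at infinity. Its divergence integrates to zero, and \eqref{sym} follows. The same argument applies to the other pairs of indices.

A direct computation gives $L_a\phi_a=-4\bigl(t_a^2\,\partial/\partial t_a+(n_a+\gamma+1)t_a\bigr)\phi_a$. So \eqref{sym} says that the function $N(t)\prod_at_a^{n_a+\gamma+1}$ has equal derivatives with respect to $1/t_1$, $1/t_2$ and $1/t_3$. It is therefore a function of $\varsigma$. By scaling, $N$ is homogeneous of degree $-(q+2\gamma+2)$. Hence $N(t)$ is a constant multiple of $\varsigma^{-q-\gamma-1}\prod_at_a^{-n_a-\gamma-1}$. This proves the claim about $N_0$, and shows that for some constant $C$
\begin{equation}\label{C}
\frac{N(t)}{N_0(t)}=C\,(t_1t_2+t_1t_3+t_2t_3)^{-q}\prod_at_a^{\,q-n_a}.
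\end{equation}

It remains to find $C$. The left side of \eqref{C} is real analytic on the open convex set of those $t$ for which $\sum t_ar_a^2$ is a positive definite form in $(x_1,x_2)$. So \eqref{C} also holds at $t=(1,1,\delta-\frac12)$ for $0<\delta<\frac12$, where the form equals $\frac12|x_1-x_2|^2+\delta|x_3|^2$. Substitute $y=x_1-x_2$ and $z=\sqrt\delta\,x_3$. Then
\[
\delta^qN(t)/N_0(t)=\EE\Bigl[\Psi(\theta)\prod_a(\sqrt\delta\,r_a)^{n_a}\Bigr],
\]
where $(y,z)$ has density proportional to $|\det(y,z)|^{2\gamma}e^{-|y|^2/2-|z|^2}$. In particular $|z|^2$ has the gamma law with shape $\gamma+1$.

As $\delta\to0$, both $\sqrt\delta\,x_1$ and $\sqrt\delta\,x_2$ tend to $-z/2$. By dominated convergence, the expectation tends to $2^{-n_1-n_2}(\gamma+1)_q\Psi(0,0,\pi)$. By \eqref{C}, the same limit equals $(-1)^{q-n_3}2^{-n_1-n_2}C$. Theorem \ref{T:angular}(i) now gives $C=(-1)^q(\gamma+1)_q\,\chi$.
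\end{proof}

\begin{proposition}\label{P:trilinear}
There is a constant $c>0$ such that
\begin{equation}\label{tri}
\int\widehat f_1\,\widehat f_2\,\widehat f_3\;w_k\,d\xi=c\,\Lambda(f_1,f_2,f_3)\qquad\text{for all }f_1,f_2,f_3\in\mathcal S^W.
\end{equation}
\end{proposition}

\begin{proof}
First let $f_a=r^{n_a}P_{j_a}(\tau)e^{-t_ar^2}$, so that $\Lambda(f_1,f_2,f_3)=N(t)$, and put $2q=n_1+n_2+n_3$. By \eqref{Hecke} and integration in polar coordinates, the left side of \eqref{tri} equals
\[
c'\,(-i)^{2q}\,\Gamma(q+\gamma+1)\,\chi\;\varsigma^{-q-\gamma-1}\prod_at_a^{-n_a-\gamma-1},
\]
where $c'>0$ depends only on $m$ and $k$. If $2q$ is odd, then $\Psi=0$ and $\chi=0$ by Theorem \ref{T:angular}(i), and both sides vanish. If $2q$ is even, Lemma \ref{L:Laplace} gives \eqref{tri}, with $c>0$ independent of the $j_a$ and the $t_a$.

The invariant polynomials are spanned by the functions $r^{2i}r^{mj}P_j(\tau)$. Differentiating with respect to $t_a$ at $t_a=1/2$, we obtain \eqref{tri} whenever each $f_a$ is an invariant polynomial times $e^{-r^2/2}$. Such functions are dense in $\mathcal S^W$, as one sees by averaging Hermite expansions over $W$. Both sides of \eqref{tri} are continuous, so the proof is complete.
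\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof-main}

Fix $x,y\in\RR^2$. For $f\in\mathcal S^W$ put
\[
\sigma(f)=c_k^{-1}\int B(ix,\xi)B(iy,\xi)\,\widehat f(\xi)\,w_k(\xi)\,d\xi,
\]
and extend $\sigma$ to all Schwartz functions by averaging them over $W$. Choose nonnegative $f_1,f_2\in\mathcal S^W$ with $\int f_aw_k=c_k$, supported within distance $\delta$ of the orbits of $-x$ and $-y$ respectively. Then $|\widehat f_a|\le1$, and $\widehat f_1\to B(ix,\cdot)$ and $\widehat f_2\to B(iy,\cdot)$ pointwise as $\delta\to0$. By Proposition \ref{P:trilinear},
\[
\sigma(f)=c\,c_k^{-1}\lim_{\delta\to0}\Lambda(f_1,f_2,f),\qquad f\in\mathcal S^W.
\]

It is clear from \eqref{Lambda} that this is nonnegative for $f\ge0$. Since $r_3\le r_1+r_2$, it is zero if $f$ vanishes near the ball $|z|\le|x|+|y|$. So $\sigma$ is a $W$-invariant positive measure supported in that ball.

Now let $f$ be the inverse Dunkl transform of an arbitrary $\psi\in\mathcal S^W$. Fubini's theorem gives
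\[
\int\psi(\xi)\Bigl(\int B(iz,\xi)\,\sigma(dz)-B(ix,\xi)B(iy,\xi)\Bigr)w_k(\xi)\,d\xi=0 .
\]
The expression in parentheses is continuous and $W$-invariant in $\xi$, so it vanishes for all real $\xi$. It is entire, so it vanishes on $\CC^2$. This is \eqref{PF}, and $\xi=0$ shows that $\sigma$ has total mass one. \qed

\section{An example and further comments}\label{S:comments}

\subsection{The root system $B_2$}

For $m=4$ we have $\ell=2$, and the chain in Proposition \ref{P:pos} has a single random step. It is taken at $G=(e^{i\theta_{ab}})$, where $\adj g=vv^T$. Passing to the limit in \eqref{K-int}, we see that this step replaces $v$ by $\eta v$. After the last rotation, the real part of the matrix is
\[
g_{ab}=\operatorname{Re}\bigl[e^{i\theta_{ab}}(\cos\theta_{ab}+i\eta\sin\theta_{ab})\bigr]=1-2U\sin^2\theta_{ab},
\qquad U=\frac{1+\eta}2 .
\]
Thus for $k_0,k_1>1/2$ the measure $\pi_\theta$ can be sampled as follows. Take $U$ with the beta law with parameters $k_0+k_1+\frac12$ and $k_0+k_1$, and form $g$. Independently, take $S$ with density proportional to $(\det S)^{k_0-3/2}\det(I-S)^{k_1-3/2}$ on $0<S<I$. Then set $\tau_a=1-2(g^{1/2}Sg^{1/2})_{aa}$.

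\subsection{The remaining multiplicities}\label{S:range}

\begin{remark}
The hypotheses of Theorem \ref{T:main} come from two places. The bound $k_0,k_1\ge1/2$ makes the averages in \eqref{beta-mom} positive. The bound $\kappa\ge3/2$ is the inequality $\nu\ge q$ of Lemma \ref{L:sphere} with $\nu=2\kappa$ and $q=3$. We have no reason to think that either bound is necessary for \eqref{PF}.
\end{remark}

\begin{remark}
For equal multiplicities $k_0=k_1=k>0$, the values not covered by Theorem \ref{T:main} are
\[
\begin{array}{ll}
0<k<1/2 & \text{for } m=4,6;\\
0<k<1 & \text{for } m=3;\\
0<k<3/4,\ k\ne1/2 & \text{for even } m\ge8;\\
0<k<3/2,\ k\ne1 & \text{for odd } m\ge5 .
\end{array}
\]
For unequal positive multiplicities we do not treat $\min(k_0,k_1)<1/2$, nor $1<k_0+k_1<3/2$ when $m\ge8$. The method uses the fact that there is only one angular variable, and it gives no information on irreducible groups of higher rank.
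\end{remark}

\end{document}
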